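\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}{^\top}
\newcommand{\qual}{\mathcal{Q}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\supp}{\operatorname{supp}}

\title{The inverse eigenvalue problem of a full sign pattern}
\author{Claude}
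\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The inverse eigenvalue problem of a sign pattern asks for the spectra of the real matrices whose entries have prescribed signs.
We solve it for every pattern of order $n\geq 5$ with no zero off the diagonal, except for those that become positive off the diagonal after a signature similarity and possibly a negation.
The excluded case contains the nonnegative inverse eigenvalue problem.
In every other case, the only restrictions on the spectrum are the evident ones on $\tr A$ and $\tr A^2$.
As an application, we classify the spectrally arbitrary full sign patterns of all orders: they are the patterns with a positive diagonal entry, a negative diagonal entry, and a negative $2$-cycle, apart from one equivalence class of order $3$.
We also classify the potentially stable full sign patterns of order at least $5$.
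The proofs rest on a bordering lemma for nilpotent matrices with a Jacobian of full rank.
\end{abstract}

\section{Introduction}

Let $P=[p_{ij}]$ be an $n\times n$ \emph{sign pattern}, that is, an array with entries in $\{+,-,0\}$, and let $\qual(P)$ be the set of real matrices whose entries have these signs.
The inverse eigenvalue problem of $P$ is to determine the spectra of the matrices in $\qual(P)$.
The pattern is \emph{spectrally arbitrary} if every self-conjugate multiset of $n$ complex numbers occurs, and \emph{inertially arbitrary} if every inertia occurs.
It is \emph{potentially nilpotent} if $\qual(P)$ contains a nilpotent matrix, and \emph{potentially stable} if $\qual(P)$ contains a matrix whose eigenvalues all have negative real part.
We call $P$ \emph{complete} if all its off-diagonal entries are nonzero, and \emph{full} if all its entries are nonzero.

Spectrally arbitrary patterns were introduced by Drew, Johnson, Olesky, and van den Driessche \cite{DJOvdD00}, and those of order $3$ were classified in \cite{BMOvdD04,CVM05}; see \cite{COvdD09} for a survey of all four properties.
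The main tools are the nilpotent-Jacobian method \cite{DJOvdD00}, the nilpotent-centralizer method \cite{GS13}, and the bifurcation lemma of Fallat, Hall, Lin, and Shader \cite{FHLS22}.
For full patterns, Pereira \cite{Pereira07} proved that being potentially nilpotent is the same as being spectrally arbitrary, and this is recovered from the bifurcation lemma in \cite{FHLS22}.
These results need a nilpotent matrix to start from, and they do not say which patterns have one.
Families of potentially nilpotent full patterns were constructed in \cite{KOSvdDvdHVM09}, and ways to enlarge a spectrally arbitrary pattern were given in \cite{KSVMW17,OvdDVM17}.
To our knowledge, no characterization for full patterns of arbitrary order was known.

The more general question is the following: which spectra does a given full pattern allow?
When every entry is $+$, this is the nonnegative inverse eigenvalue problem for positive matrices, which is open for $n\geq 5$ \cite{JMPP18}.
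We show that patterns of this kind are the only source of difficulty.
Say that a complete pattern $P$ is of \emph{Metzler type} if $P$ or $-P$ is signature similar to a pattern whose off-diagonal entries are all $+$.
Write $s_k(A)=\tr A^k$ and $s_k(\Lambda)=\sum_{\lambda\in\Lambda}\lambda^k$, and let
\[
\reg(P)=\{(s_1(A),s_2(A)) : A\in\qual(P)\}.
\]
This set is described explicitly in Proposition~\ref{prop:region}.

\begin{theorem}
\label{thm:main}
Let $P$ be a complete sign pattern of order $n\geq 5$ that is not of Metzler type, and let $\Lambda$ be a self-conjugate multiset of $n$ complex numbers.
Then $\Lambda$ is the spectrum of a matrix in $\qual(P)$ if and only if
\[
(s_1(\Lambda),s_2(\Lambda))\in\reg(P).
\]
The matrix can be chosen nonderogatory.
\end{theorem}

For example, changing one off-diagonal entry of the positive pattern to $-$ gives a pattern that allows exactly the spectra with $s_1>0$.
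Changing one symmetric pair of entries gives exactly the spectra with $s_1>0$ and $ns_2>s_1^2$.

The paper is organized as follows.
Section~\ref{sec:seeds} reduces Theorem~\ref{thm:main} to finding a suitable nilpotent matrix, called a seed, in the closure of $\qual(P)$.
Section~\ref{sec:border} proves the bordering lemma, which enlarges a seed by one row and column.
Seeds of order at most $5$ are constructed in Section~\ref{sec:small}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:app} contains the classifications of spectrally arbitrary and of potentially stable patterns.
We first fix some notation.

\subsection{Pairs, cycles, and traces}

The \emph{support} of a matrix or vector is the set of positions of its nonzero entries.
The digraph of an $m\times m$ matrix $A$ has an arc $i\to j$ for each $(i,j)\in\supp A$, and a loop is a cycle of length $1$.
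The \emph{weight} of a cycle is the product of the entries on its arcs.
We write
\[
\det(xI-A)=x^m+c_1(A)x^{m-1}+\cdots+c_m(A).
\]
Recall that each family of $\ell$ vertex-disjoint cycles covering $k$ vertices contributes $(-1)^\ell$ times the product of its weights to $c_k(A)$.
The matrix $A(i)$ is obtained by deleting row and column $i$.

From now on, $P$ is a complete pattern with vertex set $V=\{1,\ldots,n\}$, where $n\geq 2$.
For $i\neq j$, let $\sigma(i,j)=\pm1$ be the sign $p_{ij}$.
The sign of a cycle is the product of the signs of its arcs.
The \emph{sign of the pair} $\{i,j\}$ is $\sigma(i,j)\sigma(j,i)$.
The two $3$-cycles on a set of three vertices have the same sign exactly when the set contains an even number of negative pairs, and we then call it the \emph{sign of the triangle}.
Two patterns are \emph{equivalent} if they are related by permutation similarity, signature similarity, transposition, and negation.

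\begin{proposition}
\label{prop:region}
Let $P$ be a complete pattern with $k_+$ positive and $k_-$ negative diagonal entries.
Then $(s_1,s_2)\in\reg(P)$ if and only if the following hold.
\begin{enumerate}
\item[\rm (a)] If $k_+k_-=0$, then $s_1$ has the same sign {\rm(}$+$, $-$, or $0${\rm)} as $k_+-k_-$.
\item[\rm (b)] If every pair is positive, then $s_2>s_1^2/k_+$ when $s_1>0$, $s_2>s_1^2/k_-$ when $s_1<0$, and $s_2>0$ when $s_1=0$.
\item[\rm (c)] If every pair is negative and $k_+k_-=0$, then $s_2<s_1^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition (a) describes the possible traces.
We have
\[
s_2(A)=\sum_i a_{ii}^2+2\sum_{i<j}a_{ij}a_{ji}.
\]
Independently of the diagonal, the second sum ranges over $(0,\infty)$ if every pair is positive, over $(-\infty,0)$ if every pair is negative, and over $\mathbb{R}$ otherwise.
For a fixed trace $s_1$, the infimum of the first sum is the bound in (b).
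Its supremum is $s_1^2$ if $k_+k_-=0$ and is infinite otherwise.
\end{proof}

\begin{remark}
\label{rem:sharp}
The conclusion of Theorem~\ref{thm:main} fails for every pattern of Metzler type with $n\geq5$.
By the Perron--Frobenius theorem, such a pattern requires the largest or the smallest real part of an eigenvalue to be attained by a real eigenvalue.
However, any $(s_1,s_2)$ is attained by the multiset $\{a\pm b\mathrm{i},-a\pm b\mathrm{i},s_1,0,\ldots,0\}$ for suitable $a>|s_1|$ and $b>0$.
The bound $n\geq 5$ is also needed.
Every $3$-cycle of
\[
F=\begin{bmatrix}
0&+&+&+\\ +&0&+&+\\ -&-&0&+\\ -&-&+&0
\end{bmatrix}
\]
is negative, so $F$ requires $s_3<0$, although $(0,0)\in\reg(F)$.
\end{remark}

\section{Seeds}
\label{sec:seeds}

We use the inverse function theorem in the following form.
It follows by applying the version for surjective derivatives \cite[Section~2]{FHLS22} to $(\bx,t)\mapsto(\Phi(\bx,t),t)$.

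\begin{lemma}
\label{lem:ift}
Let $\Phi(\bx,t)$ be a smooth map between finite-dimensional real vector spaces, defined near $(\bx_0,0)$.
Suppose $\Phi(\bx_0,0)=\bzero$ and the derivative with respect to $\bx$ is surjective there.
Then for all small $t$ there is $\bx_t$ such that $\Phi(\bx_t,t)=\bzero$, the derivative with respect to $\bx$ is surjective at $(\bx_t,t)$, and $\bx_t\to\bx_0$ as $t\to 0$.
\end{lemma}

\begin{definition}
Let $r\in\{1,2,3\}$, and let $W\subseteq V$ have $m\geq\max\{2,r\}$ vertices.
An \emph{$r$-seed} on $W$ is a nilpotent real matrix $N=[n_{ij}]$ indexed by $W$ such that
\begin{enumerate}
\item[\rm (a)] each nonzero entry $n_{ij}$ has sign $p_{ij}$,
\item[\rm (b)] the digraph of $N$ has no cycle of length less than $r$, and
\item[\rm (c)] the derivative of $(c_r,\ldots,c_m)$ at $N$ with respect to the nonzero entries of $N$ is surjective.
\end{enumerate}
\end{definition}

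A $1$-seed is what the nilpotent-Jacobian method requires.
For $r=2,3$, condition (b) makes $c_1,\ldots,c_{r-1}$ vanish on all matrices with the same support.
This lets us work with patterns that are not potentially nilpotent.
By Newton's identities, the derivative of $s_k$ at a nilpotent matrix is $-k$ times that of $c_k$, so (c) may also be stated for $(s_r,\ldots,s_m)$.
Equivalences of patterns carry seeds to seeds.

Since the derivative of the determinant is nonzero at a seed $N$, the rank of $N$ is $m-1$.
Hence $\adj(-N)=\bu\bv\trans$, where $\bu$ and $\bv$ are nonzero, $N\bu=\bzero$, and $\bv\trans N=\bzero\trans$.
We keep this notation throughout.
Note that
\begin{equation}
\label{eq:minors}
u_iv_i=\det(-N(i))\qquad\text{and}\qquad \sum_{i\in W}u_iv_i=c_{m-1}(N)=0.
\end{equation}
By (c), $N$ has no zero row or column.
Thus each of $\bu$ and $\bv$ has at least two nonzero entries.

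\begin{lemma}
\label{lem:enlarge}
Let $N$ be an $r$-seed on $W$.
Let $S\subseteq W\times W$ be a set of nonzero positions of $P$ that contains $\supp N$ and has no cycle of length less than $r$.
Then there are $r$-seeds with support $S$ arbitrarily close to $N$.
\end{lemma}
\begin{proof}
Let $B$ have support $S\setminus\supp N$ and the signs of $P$ there.
Apply Lemma~\ref{lem:ift} to $(c_r,\ldots,c_m)(X+tB)$, where $X$ is near $N$ and has the same support as $N$.
\end{proof}

\begin{theorem}
\label{thm:realize}
Suppose there is an $r$-seed on $V$.
Let $\Lambda$ be a self-conjugate multiset of $n$ complex numbers, and suppose some $A\in\qual(P)$ has $s_k(A)=s_k(\Lambda)$ for $1\leq k<r$.
Then $\Lambda$ is the spectrum of a nonderogatory matrix in $\qual(P)$.
\end{theorem}
\begin{proof}
Let $N$ be the seed, and let $X=[x_{ij}]$ range over the matrices near $N$ with the same support.
If $r\leq 2$, let $M(X,t)=X+tA$.
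If $r=3$, define the $(i,j)$-entry of $M(X,t)$ to be
\[
\begin{cases}
x_{ij} & \text{if }(i,j)\in\supp N,\\
t^2a_{ij}a_{ji}/x_{ji} & \text{if }(j,i)\in\supp N,\\
ta_{ij} & \text{otherwise.}
\end{cases}
\]
The first two cases do not overlap, and this matrix has the same diagonal entries and $2$-cycle weights as $tA$.
For each $r$ we therefore have $M(X,0)=X$, $M(X,t)\in\qual(P)$ for $t>0$, and
\begin{equation}
\label{eq:sums}
s_k(M(X,t))=t^ks_k(\Lambda)
\end{equation}
for $k<r$.
By Lemma~\ref{lem:ift}, for small $t>0$ there is $X_t$ near $N$ for which \eqref{eq:sums} also holds for $r\leq k\leq n$.
The first $n$ power sums determine the spectrum, so $t^{-1}M(X_t,t)$ has spectrum $\Lambda$.
This matrix is nonderogatory because $M(X_t,t)$ is close to the nonderogatory matrix $N$.
\end{proof}

\begin{corollary}
\label{cor:32}
Let $N$ be a $3$-seed on $W$, and suppose $W$ contains pairs of both signs.
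Then arbitrarily close to $N$ there are $2$-seeds on $W$ with no zero off the diagonal.
\end{corollary}
\begin{proof}
Choose a matrix $A$ on $W$ with zero diagonal, off-diagonal signs $\sigma$, and $s_2(A)=0$.
The preceding proof, with $\Lambda=\{0,\ldots,0\}$, gives nilpotent matrices near $N$ with the sign pattern of $A$.
At $N$, the derivative of $s_2$ with respect to the $(i,j)$-entry is $2n_{ji}$.
It vanishes on $\supp N$, but not on all off-diagonal positions.
Hence the derivative of $(s_2,\ldots,s_m)$ with respect to all off-diagonal entries is surjective at $N$, and so also near $N$.
\end{proof}

\section{Bordering lemma}
\label{sec:border}

Bordering is a familiar way to produce larger patterns from smaller ones \cite{KSVMW17,OvdDVM17}.
Here the signs of the border are prescribed in advance.
The point of this section is that one successful step leaves enough freedom in the new null vectors to prepare for the next step, whatever its signs are.

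\begin{theorem}[Bordering lemma]
\label{thm:border}
Let $N$ be an $r$-seed on $W$ and let $z\in V\setminus W$.
Let $\bb,\bd\in\mathbb{R}^W$ satisfy $\sigma(z,i)b_i\geq0$ and $\sigma(i,z)d_i\geq0$ for all $i\in W$, and suppose that
\[
\bb\trans\bu=0,\qquad b_ju_j\neq0\text{ for some }j,\qquad \bv\trans\bd\neq0.
\]
If $r=3$, suppose also that $\bb$ and $\bd$ have disjoint supports.
Let $\by$ be the unique vector with $\by\trans N=-\bb\trans$ and $\by\trans\bd=0$.
Then there are $r$-seeds $N_t$ on $W\cup\{z\}$ for all small $t>0$.
Moreover, their right and left null vectors $\bu_t$ and $\bv_t$ can be scaled so that, as $t\to0$,
\[
\bu_t|_W\to\bu\qquad\text{and}\qquad \bv_t\to(\by,1).
\]
\end{theorem}
\begin{proof}
Since $\bb\trans\bu=0$, the solutions of $\by\trans N=-\bb\trans$ form a line with direction $\bv$.
Since $\bv\trans\bd\neq0$, exactly one of them is orthogonal to $\bd$.

Let $X$ be near $N$ with the same support, let $\bb_\beta=\bb+\beta\be_j$, and put
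\[
B=B(X,\beta,t)=\begin{bmatrix} X& t\bd\\ \bb_\beta\trans&0\end{bmatrix}.
\]
Then
\[
\det(xI-B)=x\det(xI-X)-t\,\bb_\beta\trans\adj(xI-X)\bd .
\]
In particular, $c_{m+1}(B)=-tg$, where $g=\bb_\beta\trans\adj(-X)\bd$.
Consider the map
\[
\Phi(X,\beta,t)=(c_r(B),\ldots,c_m(B),g),
\]
which vanishes at $(N,0,0)$.
When $t=0$, its first components are $c_r(X),\ldots,c_m(X)$, which do not depend on $\beta$.
At $X=N$ we have $\partial g/\partial\beta=u_j\bv\trans\bd\neq0$.
Thus the derivative of $\Phi$ with respect to $(X,\beta)$ is surjective at $(N,0,0)$.

Let $(X_t,\beta_t)$ be given by Lemma~\ref{lem:ift}, and let $N_t=B(X_t,\beta_t,t)$ for small $t>0$.
This matrix has the correct signs and no cycle of length less than $r$.
Hence $c_1,\ldots,c_{m+1}$ all vanish at $N_t$.
The variables $X$ and $\beta$ change only nonzero entries of $N_t$, and $t\neq0$, so $N_t$ is an $r$-seed.

Finally, $N_t$ is obtained from $B(X_t,\beta_t,1)$ by scaling the last column.
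This does not change the left null vectors, or the restrictions to $W$ of the right null vectors.
The singular matrices $B(X_t,\beta_t,1)$ tend to $B(N,0,1)$.
Because $\bv\trans\bd\neq0$, the limit has nullity one, with right null vector $(\bu,0)$ and left null vector $(\by,1)$.
The last assertion follows.
\end{proof}

\begin{definition}
Let $N$ be a seed on $W$.
A vertex $z\notin W$ is \emph{attachable} to $N$ if the numbers $\sigma(z,i)u_i$, $i\in W$, include a positive and a negative one, or if the numbers $\sigma(i,z)v_i$, $i\in W$, do.
\end{definition}

Attachability is preserved by equivalences, and transposition interchanges its two alternatives.

\begin{lemma}
\label{lem:attach}
Let $N$ be a seed on $W$ and let $z\notin W$.
Each of the following implies that $z$ is attachable to $N$.
\begin{enumerate}
\item[\rm (a)] There are $i,j\in W$ such that $u_iv_i>0>u_jv_j$ and the pairs $\{z,i\}$ and $\{z,j\}$ have the same sign.
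\item[\rm (b)] Some $u_iv_i$ is nonzero, and all pairs $\{z,i\}$ with $i\in W$ have the same sign.
\item[\rm (c)] $N$ is a $2$-seed with no zero off the diagonal, and for some $w\in W$ the product $\sigma(z,i)\sigma(w,i)$ is the same for all $i\in W\setminus\{w\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the product of $\sigma(z,k)u_k$ and $\sigma(k,z)v_k$ has opposite signs at $k=i$ and $k=j$, so one of the two factors does.
Condition (b) implies (a) by \eqref{eq:minors}.
In (c), the sum $\sum_{i\neq w}n_{wi}u_i=0$ has a nonzero term, since $\bu$ has at least two nonzero entries.
It therefore has terms of both signs.
\end{proof}

\begin{corollary}
\label{cor:grow2}
Let $r\leq2$, and let $N$ be an $r$-seed on $W$, where $|W|\geq3$.
If some vertex outside $W$ is attachable to $N$, then there is an $r$-seed on $V$.
\end{corollary}
\begin{proof}
Let $z$ be attachable.
After transposing if necessary, the numbers $\sigma(z,i)u_i$ take both signs.
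Then some vector with the strict signs $\sigma(z,i)$ is orthogonal to $\bu$, and so lies in the row space of $N$.
Hence
\[
Y=\{\by\in\mathbb{R}^W : \sigma(z,i)(-\by\trans N)_i>0\text{ for all }i\in W\}
\]
is a nonempty open set, and it is invariant under adding multiples of $\bv$.

Choose a line in $Y$ with direction $\bv$ on which the coordinates outside $\supp\bv$ are nonzero and the coordinates in $\supp\bv$ vanish at distinct points.
This line meets $|\supp\bv|+1$ open orthants.
Discard those whose sign vector is $\pm(\sigma(i,z))_{i\in W}$.
If $\bv$ has no zero entry, we discard at most two of at least four orthants.
Otherwise one coordinate is constant on the line, and we discard at most one of at least three.
So at least two orthants remain.

Take a point $\by$ of the line in a remaining orthant, and let $\bb\trans=-\by\trans N$.
The vectors $\bd$ with the strict signs $\sigma(i,z)$ and $\by\trans\bd=0$ form a nonempty open subset of $\by^\perp$.
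Since $\bb\neq\bzero$, the vectors $\by$ and $\bv$ are independent, so we may choose such a $\bd$ with $\bv\trans\bd\neq0$.
Theorem~\ref{thm:border} gives an $r$-seed on $W\cup\{z\}$ with a left null vector in the same open orthant as $(\by,1)$.

We thus obtain two $r$-seeds on $W\cup\{z\}$ whose left null vectors lie in open orthants that are neither equal nor opposite.
Every further vertex is attachable to at least one of them, and the result follows by induction.
\end{proof}

\begin{corollary}
\label{cor:grow3}
Suppose all pairs of $P$ have the same sign.
If there is a $3$-seed for which at least three of the products $u_iv_i$ are nonzero, then there is a $3$-seed on $V$.
\end{corollary}
\begin{proof}
Let $N$ be such a seed on $W$, and let $z\notin W$.
It suffices to find such a seed on $W\cup\{z\}$.
By \eqref{eq:minors}, there are distinct $i,j,k$ with $u_iv_i>0>u_jv_j$ and $u_kv_k\neq0$.
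As in the proof of Lemma~\ref{lem:attach}(a), we may transpose if necessary so that $\sigma(z,i)u_i$ and $\sigma(z,j)u_j$ have opposite signs.
Choose $\bb$ with support $\{i,j\}$, the required signs, and $\bb\trans\bu=0$.
Fix $\bw$ with $\bw\trans N=-\bb\trans$.

The vectors $\bd$ with support $W\setminus\{i,j\}$, the required signs, and $\bv\trans\bd\neq0$ form an open subset of $\mathbb{R}^{W\setminus\{i,j\}}$, which is nonempty since $v_k\neq0$.
For each of them, the vector in Theorem~\ref{thm:border} is $\by=\bw+\alpha\bv$, where $\alpha=-\bw\trans\bd/\bv\trans\bd$.
Suppose $\alpha$ takes only finitely many values.
Then it is constant on an open set of vectors $\bd$, and the corresponding $\by$ vanishes outside $\{i,j\}$.
This gives $-b_i=y_jn_{ji}$ and $-b_j=y_in_{ij}$, which is impossible because $n_{ij}n_{ji}=0$.
So $\alpha$ takes infinitely many values, and we may choose $\bd$ with $y_iy_jy_k\neq0$.
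For small $t$, both null vectors of the seed $N_t$ are then nonzero at $i$, $j$, and $k$.
\end{proof}

\section{Small seeds}
\label{sec:small}

In each example, we give temporary labels to a few vertices of $P$.

\subsection{Three and four vertices}

\begin{example}
\label{ex:three}
Suppose $\{1,2\}$ is negative, while $\{1,3\}$ and $\{2,3\}$ are positive.
We then call $3$ an \emph{apex} of $\{1,2\}$.
After a signature similarity and possibly a transposition, the off-diagonal signs are those of
\[
N=\begin{bmatrix}0&\sqrt2&1\\-\sqrt2&0&1\\1&1&0\end{bmatrix}.
\]
As functions of $n_{12}$ and $n_{21}$, we have $c_2=-n_{12}n_{21}-2$ and $c_3=-n_{12}-n_{21}$, so $N$ is a $2$-seed.
Its right and left null vectors are multiples of $(1,-1,\sqrt2)$ and $(-1,1,\sqrt2)$, respectively.
If $z$ is not attachable to $N$, then
\begin{equation}
\label{eq:stuck}
(\sigma(z,i))_{i=1}^3=\pm(1,-1,1)\qquad\text{and}\qquad(\sigma(i,z))_{i=1}^3=\pm(-1,1,1).
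\end{equation}
This has two consequences that do not depend on the normalization:
\begin{enumerate}
\item[\rm (i)] $\{z,1\}$ and $\{z,2\}$ have the same sign, opposite to that of $\{z,3\}$;
\item[\rm (ii)] $\sigma(z,1)\sigma(z,2)=-\sigma(3,1)\sigma(3,2)$.
\end{enumerate}
\end{example}

For vertices listed as $1,\ldots,m$, let $[i,j]$ denote the sign of the cycle $i\to i+1\to\cdots\to j\to i$.

\begin{example}
\label{ex:four}
Suppose four vertices are listed so that $[1,2]$, $[2,3]$, and $[3,4]$ are not all equal, and
\[
[1,3]=-[2,4],\qquad [1,4]=[1,2][3,4].
\]
After a signature similarity, $\sigma(i,i+1)=1$ and $\sigma(j,i)=[i,j]$ for $i<j$.
The matrix
\[
N=\begin{bmatrix}0&1&0&0\\ n_{21}&0&1&0\\ n_{31}&n_{32}&0&1\\ n_{41}&n_{42}&n_{43}&0\end{bmatrix}
\]
has characteristic polynomial
\[
x^4-(n_{21}+n_{32}+n_{43})x^2-(n_{31}+n_{42})x+(n_{21}n_{43}-n_{41}).
\]
So nonzero entries with the required signs can be chosen to make $N$ nilpotent.
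Differentiating with respect to $n_{21}$, $n_{31}$, and $n_{41}$ shows that $N$ is a $2$-seed.
By \eqref{eq:minors}, $u_1v_1=-n_{42}$ and $u_4v_4=-n_{31}$ have opposite signs.
The third column gives $v_2=-n_{43}v_4$.
\end{example}

\begin{lemma}
\label{lem:31}
Let $W=\{a,b,c,y\}$, where the negative pairs in $W$ are exactly those containing $y$.
Then there is a $2$-seed on $W$.
If $z\notin W$ and the pairs $\{z,a\}$, $\{z,b\}$, $\{z,c\}$ have the same sign, then the seed can be chosen so that $z$ is attachable.
\end{lemma}
\begin{proof}
Use a signature similarity to make $\sigma(y,i)=1$ and $\sigma(i,y)=-1$ for $i=a,b,c$.
Negation followed by a signature change at $y$ reverses the remaining signs.
So we may assume that at most one of $\sigma(a,b)$, $\sigma(b,c)$, $\sigma(a,c)$ is $-1$.

If one of them is, say $\sigma(a,b)=-1$, use the order $a,y,b,c$.
Then $[1,2]=[2,4]=[1,4]=-1$ and $[3,4]=[1,3]=1$.
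Example~\ref{ex:four} gives a seed, and $z$ is attachable by Lemma~\ref{lem:attach}(a), applied to $a$ and $c$.

Otherwise, use the order $y,a,b,c$.
Then $[1,2]=[1,3]=[1,4]=-1$ and $[3,4]=[2,4]=1$.
Example~\ref{ex:four} gives a seed with $v_av_c<0$.
The three vertices $a,b,c$ may be named so that $\sigma(a,z)=\sigma(c,z)$, and then $z$ is attachable.
\end{proof}

\begin{lemma}
\label{lem:22}
Let $W=\{x,x',y,y'\}$, where $\{x,x'\}$ and $\{y,y'\}$ are the only positive pairs in $W$.
Then either there is a $2$-seed on $W$ with some $u_iv_i\neq0$, or a signature similarity and possibly a negation turn the off-diagonal signs on $W$ into those of the pattern $F$ in Remark~\ref{rem:sharp}.
In the second case, the four triangles in $W$ have the same sign.
\end{lemma}
\begin{proof}
Let $\pi=\sigma(x,y)\sigma(x,y')\sigma(x',y)\sigma(x',y')$.
If $\pi=-1$, use the order $y,x,x',y'$.
Then $[1,2]=[3,4]=-1$, $[2,3]=1$, and $[1,3][2,4]=\pi=-1$.
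Interchanging $y$ and $y'$ multiplies $[1,4]$ by $\pi$, so we may assume $[1,4]=1$.
Thus Example~\ref{ex:four} applies.

If $\pi=1$, a signature similarity makes all four factors of $\pi$ equal to $1$.
Let $\kappa=\sigma(x,x')$ and $\kappa'=\sigma(y,y')$.
For the order $x',x,y,y'$ we have $[1,2]=[3,4]=1$, $[2,3]=-1$, $[1,3]=-\kappa$, $[2,4]=-\kappa'$, and $[1,4]=-\kappa\kappa'$.
So Example~\ref{ex:four} applies if $\kappa\neq\kappa'$.
If $\kappa=\kappa'=1$, the signs are those of $F$.
If $\kappa=\kappa'=-1$, negate and change the signature at $y$ and $y'$.
\end{proof}

\subsection{Five vertices}

If the digraph of a $5\times5$ matrix has no loops or $2$-cycles, then it has no two disjoint cycles.
Hence $-c_k$ is the total weight of its $k$-cycles.
For a seed of this kind, $-u_iv_i$ is the total weight of the $4$-cycles that avoid $i$.

Let $D$ be the digraph on $\{0,1,2,3,4\}$ with the nine arcs
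\[
01,\quad 12,\quad 23,\quad 34,\quad 40,\quad 03,\quad 13,\quad 20,\quad 41.
\]
Its cycles are
\begin{gather*}
T_1=(012),\qquad T_2=(034),\qquad T_3=(134),\\
Q_1=(1234),\qquad Q_2=(0134),\qquad H_1=(01234),\qquad H_2=(03412).
\end{gather*}
We use the same letters for their weights.

\begin{lemma}
\label{lem:five}
Suppose five vertices of $P$ are labeled so that, for each $k=3,4,5$, the $k$-cycles of $D$ do not all have the same sign.
Then these vertices carry a $3$-seed with at least three nonzero products $u_iv_i$.
\end{lemma}
\begin{proof}
The weights, and hence the signs, satisfy
\begin{equation}
\label{eq:relations}
H_1H_2=T_1T_2Q_1\qquad\text{and}\qquad Q_1Q_2=T_3H_1.
\end{equation}
After a signature similarity, we may fix $n_{01}=n_{12}=n_{23}=n_{34}=1$.
Then $T_1=n_{20}$, $Q_1=n_{41}$, $H_1=n_{40}$, $T_2=n_{03}H_1$, and $T_3=n_{13}Q_1$.
So these five weights may be used as coordinates in place of the other five entries.

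Choose $T_1,T_2,T_3$ with the required signs and sum zero, and put
\[
H_1=-\sqrt[3]{T_1^2T_2^2T_3},\qquad Q_1=-\frac{H_1^2}{T_1T_2}.
\]
By \eqref{eq:relations} and the hypothesis, these have the required signs.
They satisfy $H_1^2=-T_1T_2Q_1$ and $Q_1^2=-T_3H_1$.
Therefore
\[
-c_3=T_1+T_2+T_3,\qquad -c_4=Q_1+\frac{T_3H_1}{Q_1},\qquad -c_5=H_1+\frac{T_1T_2Q_1}{H_1}
\]
all vanish.
The Jacobian matrix of $(-c_4,-c_5)$ with respect to $(Q_1,H_1)$ is
\[
\begin{bmatrix}2&-Q_1/H_1\\-H_1/Q_1&2\end{bmatrix},
\]
which has determinant $3$.
Since $c_3$ has nonzero derivative and does not involve $Q_1$ or $H_1$, we have a $3$-seed.
The cycles $Q_1$ and $Q_2$ give $u_0v_0\neq0$ and $u_2v_2\neq0$.
Now add the arc $24$ by Lemma~\ref{lem:enlarge}.
Then $(0124)$ is the only $4$-cycle avoiding $3$, so $u_3v_3\neq0$ as well.
\end{proof}

\begin{example}
\label{ex:pentagon}
Let $N$ be indexed by $\mathbb{Z}_5$, with $n_{i,i+1}=1$, $n_{2j,2j+2}=a_j$, and all other entries zero.
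Its characteristic polynomial is
\[
x^5-\Bigl(\sum_j a_ja_{j+1}\Bigr)x^2-\Bigl(\sum_j a_j\Bigr)x-\Bigl(1+\prod_j a_j\Bigr).
\]
Let $\gamma=\sqrt5-1$, so that $\gamma^2+2\gamma=4$, and take
\[
(a_0,\ldots,a_4)=\lambda(-1,\ 2-2\gamma,\ -1,\ \gamma,\ \gamma),
\]
where $\lambda>0$ is chosen to make $\prod_ja_j=-1$.
Both sums vanish, so $N$ is nilpotent.
The gradients of the two sums are independent because $a_0+a_2\neq a_2+a_4$.
Changing $\lambda$ fixes both sums and changes the product with nonzero derivative.
Thus $N$ is a $3$-seed.
Each vertex is avoided by exactly one $4$-cycle, so all five products $u_iv_i$ are nonzero.
The negative entries of $N$ lie on the path $0\to2\to4\to1$.
\end{example}

\section{Proof of the main theorem}
\label{sec:proof}

Throughout this section, $P$ is complete, $n\geq5$, and $P$ is not of Metzler type.

\subsection{All pairs of one sign}

\begin{proposition}
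\label{prop:onesign}
\leavevmode
\begin{enumerate}
\item[\rm (a)] If every pair is positive, then some five vertices carry a $3$-seed with at least three nonzero products $u_iv_i$.
\item[\rm (b)] Any five vertices whose pairs are all negative carry such a seed.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases, once a vertex has been labeled $0$, we use a signature similarity to make $\sigma(0,i)=1$ for all $i\neq0$.
We abbreviate $\sigma(i,j)$ to $\sigma_{ij}$.

\noindent\textbf{Case (a).}
Here $\sigma_{ij}$ is the sign of the triangle $\{0,i,j\}$.
It follows that $P$ would be of Metzler type if all triangles had the same sign.
So there are triangles of both signs, and indeed two such triangles contain $0$.
Choose a set $W$ of five vertices that contains them.
We now label $W$ afresh.

Suppose first that some four vertices of $W$ span only triangles of one sign $\kappa$.
Label them $0,1,2,3$ and the fifth vertex $4$, in such a way that $\{0,1,4\}$ has sign $-\kappa$.
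Then $\sigma_{12}=\sigma_{13}=\sigma_{23}=\kappa$ and $\sigma_{14}=-\kappa$.
The products $T_2T_3$, $Q_1Q_2$, and $H_1H_2$ have the signs
\[
\sigma_{13}\sigma_{14},\qquad \sigma_{12}\sigma_{13}\sigma_{23}\sigma_{14},\qquad \sigma_{23}\sigma_{14},
\]
which are all $-1$.
So Lemma~\ref{lem:five} applies.

Otherwise, label any vertex of $W$ as $0$.
The signs $\sigma_{ij}$ color the edges on the other four vertices with no monochromatic triangle.
Hence the two color classes are either a $4$-cycle and a perfect matching, or two paths with three edges each.
In the first case, all triangles on these four vertices would have the same sign, which we have excluded.
In the second case, Example~\ref{ex:pentagon} applies after relabeling.

\noindent\textbf{Case (b).}
The products $Q_1Q_2$ and $H_1H_2$ have the signs $-\sigma_{12}\sigma_{13}\sigma_{23}\sigma_{41}$ and $\sigma_{23}\sigma_{41}$.
So both are negative provided that
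\begin{equation}
\label{eq:skew}
\sigma_{12}=-\sigma_{13}\qquad\text{and}\qquad\sigma_{23}=-\sigma_{41}.
\end{equation}
Also, $T_1T_2$ has sign $\sigma_{12}\sigma_{34}$, and $T_2T_3$ has sign $-\sigma_{13}\sigma_{41}$.

Label any vertex as $0$, and consider the tournament formed by the positive arcs on the other four vertices.
If it is transitive, label its vertices $2,1,3,4$ from source to sink.
Then \eqref{eq:skew} holds and $T_1T_2<0$.
Otherwise it contains a $3$-cycle.
Label one vertex of this cycle $1$ and the vertex outside the cycle $4$.
Label the other two so that $\sigma_{13}=\sigma_{41}$.
Then $\sigma_{12}=\sigma_{23}=-\sigma_{13}$, so \eqref{eq:skew} holds and $T_2T_3<0$.
In both cases, Lemma~\ref{lem:five} applies.
\end{proof}

\subsection{Pairs of both signs}

\begin{proposition}
\label{prop:mixed}
If $P$ has pairs of both signs, then there is a $2$-seed on $V$.
\end{proposition}
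\begin{proof}
By Corollary~\ref{cor:grow2}, it suffices to find a $2$-seed on at least three vertices that either is on $V$ or has an attachable vertex.

\noindent\textbf{Case 1.} \emph{Some negative pair has an apex.}
Suppose no $2$-seed on three vertices has an attachable vertex.
Then (i) and (ii) of Example~\ref{ex:three} hold for every negative pair, every apex of it, and every fourth vertex.
Let $\{a,b\}$ be a negative pair with apex $c$, and let $z,z'$ be two further vertices.
If both are apexes of $\{a,b\}$, then by (ii) the three signs $\sigma(i,a)\sigma(i,b)$ for $i=c,z,z'$ are pairwise different, which is impossible.
So we may assume $z$ is not an apex.
By (i), the pairs $\{a,b\}$, $\{b,z\}$, and $\{z,a\}$ are then negative, and each has apex $c$.
Apply (ii) to each of them with the fourth vertex $z'$.
Multiplying the three equations gives $1=-1$, a contradiction.

In the remaining cases, no negative pair has an apex.
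Thus $V$ splits into \emph{classes} such that a pair is positive exactly when it lies within a class.
There are at least two classes, and some class has at least two vertices.

\noindent\textbf{Case 2.} \emph{Some class has at least three vertices.}
Apply Lemma~\ref{lem:31} to three vertices of this class, a vertex $y$ outside the class, and any fifth vertex $z$.

\noindent\textbf{Case 3.} \emph{There is exactly one positive pair $\{x,x'\}$.}
Let $W$ be a set of five vertices containing it.
Reverse the sign $\sigma(x',x)$, so that all pairs in $W$ become negative.
By Proposition~\ref{prop:onesign}(b), the modified pattern has a $3$-seed $N$ on $W$ with some $u_iv_i\neq0$.
The matrix $-N\trans$ is another such seed.
One of the two has $(x',x)$-entry zero, and so is a $3$-seed for $P$.
Corollary~\ref{cor:32} gives a nearby $2$-seed, which still has some $u_iv_i\neq0$.
By Lemma~\ref{lem:attach}(b), every vertex outside $W$ is attachable to it.

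\noindent\textbf{Case 4.} \emph{Every class has at most two vertices, and at least two classes have two.}
Apply Lemma~\ref{lem:22} to the union of any two classes of size two.
If its first alternative ever holds, we are done by Lemma~\ref{lem:attach}(b).
So assume that the second always holds.
In particular, the four triangles in such a union have a common sign.

Choose classes $\{x,x'\}$ and $\{y,y'\}$ and a fifth vertex $w$, and let $W$ consist of these five vertices.
If $n=6$ and there are three classes of size two, then two of the three unions have the same common sign.
In that situation, we choose $w$ in the class shared by those two unions.

We may assume that the signs on $\{x,x',y,y'\}$ are those of $F$.
That is, the arcs from $\{y,y'\}$ to $\{x,x'\}$ are negative, and all other arcs are positive.
For these four vertices, write $\tau(i)=\sigma(w,i)=-\sigma(i,w)$.

Suppose $\tau$ is constant on one of the two classes.
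A signature change at $y$ and $y'$ interchanges the roles of the classes, so we may assume $\tau(x)=\tau(x')$.
Transposition followed by the same signature change preserves $F$ and reverses $\tau(x)\tau(y)$.
Using also a signature change at $w$, we may therefore assume $\tau(x)=\tau(x')=\tau(y)=1$.
Label $y,x,w,x',y'$ as $0,1,2,3,4$.
Then $T_1,Q_1,H_1$ are positive and $T_2,Q_2,H_2$ are negative.

If $\tau$ is constant on neither class, name the vertices so that $\tau(x)=\tau(y)=1$ and $\tau(x')=\tau(y')=-1$.
Label $w,x,x',y,y'$ as $0,1,2,3,4$.
Then $T_1,Q_2,H_1$ are positive and $T_3,Q_1,H_2$ are negative.

In either event, Lemma~\ref{lem:five} and Corollary~\ref{cor:32} give a $2$-seed on $W$ with no zero off the diagonal and with some $u_iv_i\neq0$.
If $n=5$, we are done.
If some vertex outside $W$ is not in the class of $w$, then it is attachable by Lemma~\ref{lem:attach}(b).
Otherwise $n=6$, and the last vertex $z$ forms a class with $w$.
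By the choice of $w$, the sign $-\sigma(w,z)\sigma(z,i)\sigma(w,i)$ of the triangle $\{w,z,i\}$ is the same for all $i\in W\setminus\{w\}$.
Hence $z$ is attachable by Lemma~\ref{lem:attach}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by the definition of $\reg(P)$.
If all pairs have the same sign, then there is a $3$-seed on $V$ by Proposition~\ref{prop:onesign} and Corollary~\ref{cor:grow3}.
Otherwise there is a $2$-seed on $V$ by Proposition~\ref{prop:mixed}.
In both cases, Theorem~\ref{thm:realize} shows that the condition is sufficient.
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{Spectrally arbitrary patterns}

Let
\[
E=\begin{bmatrix}+&-&+\\-&+&+\\-&-&-\end{bmatrix}.
\]

\begin{theorem}
\label{thm:sap}
Let $P$ be a full pattern of order $n\geq2$, or a complete pattern of order $n\geq5$.
The following are equivalent.
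\begin{enumerate}
\item[\rm (a)] $P$ is spectrally arbitrary.
\item[\rm (b)] $P$ is inertially arbitrary.
\item[\rm (c)] $P$ has a positive diagonal entry, a negative diagonal entry, and a negative pair, and $P$ is not equivalent to $E$.
\end{enumerate}
If $P$ is full, these are also equivalent to $P$ being potentially nilpotent.
\end{theorem}

Thus, for $n\geq4$, exactly $(2^n-2)\bigl(2^{n(n-1)}-2^{n(n-1)/2}\bigr)$ full patterns of order $n$ are spectrally arbitrary.
The necessity of the first three conditions in (c) and the cases $n\leq3$ are known \cite{BMOvdD04,CVM05}; we include them for completeness.
For small orders we use a Hessenberg pattern from \cite{BMOvdD04}.

\begin{example}
\label{ex:V}
Suppose $m\geq2$ vertices are listed so that $p_{11}=-$, $p_{mm}=+$, and $[1,k]=-1$ for $2\leq k\leq m$.
Use a signature similarity to make $\sigma(i,i+1)=1$.
Let $N$ have first column $-(a_1,\ldots,a_m)\trans$, ones on the superdiagonal and in position $(m,m)$, and zeros elsewhere.
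Its characteristic polynomial is
\[
(x-1)(x^{m-1}+a_1x^{m-2}+\cdots+a_{m-1})+a_m,
\]
so $N$ is a $1$-seed when $a_1=\cdots=a_m=1$.

Now suppose that $m=3$ and that $p_{22}$ equals the sign of the pair $\{2,3\}$.
We call such a list \emph{flexible}.
The left null vector of $N$ is a multiple of $(0,1,-1)$.
By Lemma~\ref{lem:enlarge}, we may add either $(2,2)$ or $(3,2)$ to the support.
The second column then gives $v_1n_{12}=-v_2n_{22}$ or $v_1n_{12}=-v_3n_{32}$.
Since $n_{22}$ and $n_{32}$ have the same sign, the two left null vectors have the signs $\pm(+,+,-)$ and $\pm(-,+,-)$, in some order.
Every further vertex is attachable to one of these seeds.
By Corollary~\ref{cor:grow2}, a pattern with a flexible list has a $1$-seed on $V$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sap}]
A spectrally arbitrary pattern is inertially arbitrary and potentially nilpotent.
Suppose $P$ is inertially arbitrary, or is full and potentially nilpotent.
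Considering the trace shows that $P$ has diagonal entries of both signs.
Some $A\in\qual(P)$ has all its eigenvalues on the imaginary axis.
Then $s_1(A)=0$ and $s_2(A)\leq0$, so $P$ has a negative pair.

Suppose further that $P=E$.
Then $c_2(A)\geq0$ and $\det A=0$.
Let the diagonal of $A$ be $(a,b,-a-b)$, and put $\alpha=-a_{13}a_{31}$ and $\beta=-a_{23}a_{32}$.
The numbers $a,b,\alpha,\beta$ are positive, and by symmetry we may assume $a\geq b$.
Since $a_{12}a_{21}>0$, the inequality $c_2(A)\geq0$ gives $\alpha+\beta>a^2+ab+b^2$.
Both $3$-cycles are positive, so
\[
\det A>-ab(a+b)+b\alpha+a\beta\geq-ab(a+b)+b(\alpha+\beta)>0,
\]
a contradiction.
Thus (c) holds.

It remains to show that (c) implies (a).
For $n\geq5$, a pattern with a negative pair is not of Metzler type, and $\reg(P)=\mathbb{R}^2$ by Proposition~\ref{prop:region}.
So Theorem~\ref{thm:main} applies.
For $n\leq4$, by Theorem~\ref{thm:realize} it suffices to find a $1$-seed or a $2$-seed on $V$.
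Example~\ref{ex:V} does this when $n=2$.

\noindent\textbf{Order 3.}
Suppose the number of negative pairs is odd.
List the vertices so that $\{1,2\}$ is negative and $p_{11}\neq p_{33}$.
Negate if necessary to make $p_{11}=-$, and transpose if necessary to make $[1,3]=-1$.
Then Example~\ref{ex:V} applies.
Suppose instead that there are two negative pairs $\{a,c\}$ and $\{b,c\}$.
Negate if necessary to make the triangle negative.
If $p_{aa}=+$ or $p_{bb}=+$, list that vertex last and a vertex with negative diagonal entry first, and apply Example~\ref{ex:V}.
Otherwise $p_{aa}=p_{bb}=-$ and $p_{cc}=+$, and $P$ is equivalent to $E$.

\noindent\textbf{Order 4.}
Suppose first that some three vertices have only negative pairs and have diagonal entries of both signs.
After negating if necessary, we may list them so that their diagonal is $(-,-,+)$ and $[1,3]=-1$.
This list is flexible.
So assume that there are no such three vertices.

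If no negative pair has an apex, then $V$ splits into classes as in Proposition~\ref{prop:mixed}.
By our assumption there are only two classes.
By Lemmas~\ref{lem:31} and~\ref{lem:22}, we may assume that the off-diagonal signs are those of $F$.
If one class has diagonal entries of both signs, list its negative vertex first and its positive vertex last, and apply Example~\ref{ex:V} with $m=4$.
Otherwise, a vertex with negative diagonal entry followed by the two vertices of the other class is a flexible list.

Finally, suppose some negative pair has an apex.
By Corollary~\ref{cor:grow2}, we may assume that no $2$-seed on three vertices has an attachable vertex.
By (i) of Example~\ref{ex:three}, the negative pairs are either two disjoint pairs or the three pairs of a triangle.

In the first case, label them $\{1,2\}$ and $\{3,4\}$ so that $p_{22}\neq p_{44}$, and negate if necessary to make $p_{22}=-$.
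Normalize $\{1,2,3\}$ as in Example~\ref{ex:three}.
By \eqref{eq:stuck}, $\sigma(4,2)=-\sigma(4,3)=\sigma(3,4)$.
Hence Example~\ref{ex:V} applies to the order $2,1,3,4$.

In the second case, let the triangle be $\{1,2,3\}$.
Its diagonal entries have one sign, so we may assume that the diagonal of $P$ is $(-,-,-,+)$ and that row and column $4$ are positive.
By (ii), each vertex of the triangle has one positive and one negative outgoing arc within the triangle.
So we may assume $\sigma(1,2)=\sigma(2,3)=\sigma(3,1)=1$.
The matrix
\[
N=\begin{bmatrix}-1&0&-3&1\\-8&0&8&0\\1&0&-1&0\\0&1&0&2\end{bmatrix}
\]
has the required signs, and its characteristic polynomial is
\[
x(x-2)\bigl((x+1)^2+3\bigr)+8(x+1)-8=x^4 .
\]
The derivatives of the characteristic polynomial with respect to $n_{44}$, $n_{13}$, $n_{21}$, and $n_{23}$ have degrees $3$, $2$, $1$, and $0$.
Thus $N$ is a $1$-seed.
\end{proof}

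\subsection{Potentially stable patterns}

For potential stability, the patterns of Metzler type can be treated as well.
The last step below is the usual argument with nested principal minors \cite{JMOvdD97}.

\begin{corollary}
\label{cor:stable}
Let $P$ be a complete pattern of order $n\geq5$.
\begin{enumerate}
\item[\rm (a)] If $P$ is signature similar to a pattern with positive off-diagonal entries, then $P$ is potentially stable if and only if all its diagonal entries are negative.
\item[\rm (b)] Otherwise, $P$ is potentially stable if and only if it has two negative diagonal entries, or has a negative diagonal entry and a negative pair.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the Perron--Frobenius theorem gives a real eigenvalue that is at least as large as every diagonal entry.
The converse follows by taking the off-diagonal entries small.

For (b), a stable spectrum has $c_1>0$ and $c_2>0$; that is, $s_1<0$ and $s_2<s_1^2$.
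Every such pair $(s_1,s_2)$ comes from a stable spectrum, as we see by taking $n-2$ of the eigenvalues negative and close to zero.
By Proposition~\ref{prop:region}, $\reg(P)$ contains such a pair exactly under the stated condition.
So the condition is necessary, and by Theorem~\ref{thm:main} it is sufficient unless $P$ is of Metzler type.

We may therefore assume that all off-diagonal entries of $P$ are negative and that $p_{11}=p_{22}=-$.
The leading $2\times2$ pattern has a stable realization.
Suppose $A$ is a stable realization of the leading $m\times m$ pattern, where $2\leq m<n$.
The second row of $A^{-1}$ is orthogonal to the first column of $A$, which is negative, so $A^{-1}$ has a positive entry.
Choose $a$ with sign $p_{m+1,m+1}$, and then choose negative vectors $\bb$ and $\bd$ with $\bb\trans A^{-1}\bd>a$.
For small $t>0$, the matrix
\[
\begin{bmatrix}A&\bd\\ t\bb\trans&ta\end{bmatrix}
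\]
has $m$ eigenvalues near those of $A$.
Its determinant shows that the remaining eigenvalue is $t(a-\bb\trans A^{-1}\bd)+o(t)<0$.
So this matrix is stable, and the result follows by induction.
\end{proof}

\section{Concluding remarks}

The scaling argument in Theorem~\ref{thm:realize} comes from the nilpotent-Jacobian method \cite{DJOvdD00}, and our use of the inverse function theorem follows \cite{FHLS22}.
We have added two ingredients.
Seeds without short cycles allow the method to determine all spectra of patterns that are not spectrally arbitrary.
The bordering lemma reduces the search for a seed of any order to an inspection of at most six vertices.

Two cases remain open.
The spectra allowed by patterns of Metzler type are not determined here; this would require solving the nonnegative inverse eigenvalue problem for positive matrices.
Our results also do not cover patterns with zeros off the diagonal.
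Theorems~\ref{thm:realize} and~\ref{thm:border} do not depend on completeness, and it would be interesting to know how many zeros per row and column can be allowed before a restriction beyond the first two traces appears.

\begin{thebibliography}{99}

\bibitem{BMOvdD04}
T.~Britz, J.~J. McDonald, D.~D. Olesky, and P.~van den Driessche.
Minimal spectrally arbitrary sign patterns.
\emph{SIAM J. Matrix Anal. Appl.}, 26:257--271, 2004.

\bibitem{COvdD09}
M.~Catral, D.~D. Olesky, and P.~van den Driessche.
Allow problems concerning spectral properties of sign pattern matrices: A survey.
\emph{Linear Algebra Appl.}, 430:3080--3094, 2009.

\bibitem{CVM05}
M.~S. Cavers and K.~N. Vander Meulen.
Spectrally and inertially arbitrary sign patterns.
\emph{Linear Algebra Appl.}, 394:53--72, 2005.

\bibitem{DJOvdD00}
J.~H. Drew, C.~R. Johnson, D.~D. Olesky, and P.~van den Driessche.
Spectrally arbitrary patterns.
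\emph{Linear Algebra Appl.}, 308:121--137, 2000.

\bibitem{FHLS22}
S.~M. Fallat, H.~T. Hall, J.~C.-H. Lin, and B.~L. Shader.
The bifurcation lemma for strong properties in the inverse eigenvalue problem of a graph.
\emph{Linear Algebra Appl.}, 648:70--87, 2022. arXiv:2112.11712.

\bibitem{GS13}
C.~Garnett and B.~L. Shader.
The nilpotent-centralizer method for spectrally arbitrary patterns.
\emph{Linear Algebra Appl.}, 438:3836--3850, 2013.

\bibitem{JMPP18}
C.~R. Johnson, C.~Mariju\'an, P.~Paparella, and M.~Pisonero.
The NIEP.
In \emph{Operator Theory, Operator Algebras, and Matrix Theory}, pages 199--220. Birkh\"auser, 2018.

\bibitem{JMOvdD97}
C.~R. Johnson, J.~S. Maybee, D.~D. Olesky, and P.~van den Driessche.
Nested sequences of principal minors and potential stability.
\emph{Linear Algebra Appl.}, 262:243--257, 1997.

\bibitem{KOSvdDvdHVM09}
I.-J. Kim, D.~D. Olesky, B.~L. Shader, P.~van den Driessche, H.~van der Holst, and K.~N. Vander Meulen.
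Generating potentially nilpotent full sign patterns.
\emph{Electron. J. Linear Algebra}, 18:162--175, 2009.

\bibitem{KSVMW17}
I.-J. Kim, B.~L. Shader, K.~N. Vander Meulen, and M.~West.
Spectrally arbitrary pattern extensions.
arXiv:1612.03112, 2016.

\bibitem{OvdDVM17}
D.~D. Olesky, P.~van den Driessche, and K.~N. Vander Meulen.
Bordering for spectrally arbitrary sign patterns.
arXiv:1708.09237, 2017.

\bibitem{Pereira07}
R.~Pereira.
Nilpotent matrices and spectrally arbitrary sign patterns.
\emph{Electron. J. Linear Algebra}, 16:232--236, 2007.

\end{thebibliography}

\end{document}
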